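\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\def\bfQ{\mathbf Q}
\def\bfP{\mathbf P}
\def\bfA{\mathbf A}
\def\calO{\mathcal O}
\def\calI{\mathcal I}
\def\calJ{\mathcal J}
\def\calL{\mathcal L}
\def\calF{\mathcal F}
\def\wh{\widehat}
\def\Spec{\operatorname{Spec}}
\def\Bl{\operatorname{Bl}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}

\begin{document}

\title[Desingularization without excellence]{Desingularization without excellence: Lipman's criterion in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the noetherian schemes over $\bfQ$ all of whose modifications can be desingularized. A normal integral scheme has this property if and only if its regular locus is open and stays regular in all completions, and its closed subschemes of codimension at least two are quasi-excellent. These conditions are necessary in every characteristic, and they are also sufficient for threefolds of any characteristic. For threefolds over $\bfQ$ we characterize the existence of a single desingularization, extending Lipman's theorem on surfaces. In dimension four this property is not local for the \'etale topology. We also find the exact range of validity of principalization and embedded desingularization over $\bfQ$.
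\end{abstract}

\maketitle

\section{Introduction}
Desingularization problems are traditionally posed for quasi-excellent (qe) schemes. The reason is a theorem of Grothendieck: if every integral scheme finite over a noetherian scheme $X$ has a desingularization, then $X$ is qe, see \cite[$\rm IV_2$, 7.9.5]{ega}. The converse is known over $\bfQ$ by the work of Hironaka \cite{Hir} and Temkin \cite{Tem08,Tem12,Tem18}, and in dimension three by the work of Cossart and Piltant \cite{CP19}. See \cite{SNC} and \cite{CPS} for recent refinements, all within the qe class.

Grothendieck's hypothesis, however, includes the desingularization of all integral closed subschemes of $X$. It does not tell us what is needed to resolve $X$ itself, or the schemes birational to it. For surfaces this question was answered by Lipman \cite{Lip}, and the answer is weaker than quasi-excellence: a two-dimensional integral noetherian scheme has a desingularization if and only if its normalization is finite, has finitely many singular points, and has normal completions at these points. In this paper we study the same question in higher dimensions. We will see that birational resolution forces quasi-excellence exactly from codimension two on. On a surface this condition is empty, which is why it does not appear in Lipman's theorem.

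\subsection{Main results}
All schemes are noetherian. A {\em modification} is a proper birational morphism of integral schemes, and a {\em desingularization} is a modification with regular source. For $x\in X$ set $\wh X_x=\Spec(\wh\calO_{X,x})$. We call an $X$-scheme $V$ of finite type {\em analytically regular} (over $X$) if $V\times_X\wh X_x$ is regular for all $x\in X$. Such a $V$ is regular, and the converse holds when $X$ is qe.

\subsubsection{The criterion}
A scheme with a desingularization has finite normalization, so nothing is lost by starting from a normal scheme. For a closed subset $T\subseteq X$, a {\em $T$-modification} is a modification that is an isomorphism over $X\setminus T$. The case $T=X$, in which all modifications are allowed, is the most important one.

\begin{theor}\label{mainth}
Let $X$ be a normal integral scheme and $T\subseteq X$ a closed subset containing $X_\sing$. Consider the following conditions.

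(a) Every $T$-modification of $X$ is dominated by a regular $T$-modification.

(b) The locus $X_\reg$ is open and analytically regular, and every closed subscheme $Z\subseteq T$ of codimension at least two in $X$ is quasi-excellent.

Then (a) implies (b). If $X$ is a $\bfQ$-scheme or $\dim(X)\le 3$, then (a) and (b) are equivalent.
\end{theor}

\begin{rem}
(i) For surfaces, (b) is Lipman's condition.

(ii) Condition (b) is weaker than quasi-excellence in dimension three too. Rotthaus \cite{Rot} constructed a three-dimensional regular local Nagata ring that is not excellent. One-dimensional Nagata schemes are qe, so all modifications of its spectrum have desingularizations.
\end{rem}

\subsubsection{Threefolds}
In dimension three we can decide whether a given scheme has a desingularization.

\begin{theor}\label{threeth}
Let $X$ be a normal integral scheme of dimension at most three, which is either a $\bfQ$-scheme or a Nagata scheme. Then $X$ has a desingularization if and only if $X_\reg$ is open and analytically regular and $X_\sing$ is quasi-excellent. In this case $X$ is desingularized by a blow up with center supported in $X_\sing$.
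\end{theor}

\subsubsection{Embedded problems}
The two standard embedded problems turn out to need different hypotheses.

\begin{theor}\label{embth}
Let $X$ be a regular integral $\bfQ$-scheme.

(i) Every non-zero ideal becomes invertible on some regular modification of $X$ if and only if all closed subschemes of codimension at least two are qe.

(ii) Every nowhere dense closed subset has an snc divisor as its preimage on some regular modification of $X$ if and only if all closed subschemes of codimension at least one are qe.

(iii) If $\dim(X)\le 3$, then a non-zero ideal $\calI$ becomes invertible on some regular modification if and only if the locus where $\calI$ is not invertible is qe.
\end{theor}

Codimension zero is reached by allowing alterations. This gives a form of Grothendieck's theorem that makes no assumption on closed subschemes.

\begin{theor}\label{altth}
If every alteration of an integral scheme $X$ has a desingularization, then $X$ is quasi-excellent.
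\end{theor}

\subsubsection{Functoriality}
We recall some terminology from \cite{Tem18}. A {\em $B$-scheme} $(X,B)$ is a scheme with a finite ordered family of locally principal closed subschemes. It is {\em semi-regular} at $x$ if $\calO_{X,x}$ is regular and the local equations of the members of $B$, apart from zeros and units, form a part of a regular system of parameters. The other points form the {\em bad locus}. Let us call $(X,B)$ {\em admissible} if there is a qe closed subscheme $Z\subseteq X$ such that, for all $x\in X$, the pullback of $(X,B)$ to $\wh X_x$ is semi-regular outside the preimage of $Z$.

\begin{theor}\label{functh}
To each admissible $B$-scheme $(X,B)$ over $\bfQ$ one can assign a blow up sequence $\calF(X,B)\colon X'\to X$ so that

(i) $X'$ with the complete transform of $B$ is semi-regular,

(ii) the centers are regular and lie over the bad locus of $(X,B)$,

(iii) $\calF$ commutes with pullback along strict regular morphisms of admissible $B$-schemes, up to omitting empty blow ups.
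\end{theor}

For a qe scheme $X$ this is the main theorem of \cite{Tem18}, from which we deduce the general case.

\subsubsection{Dimension four}
Theorem~\ref{threeth} does not extend to fourfolds.

\begin{theor}\label{fourth}
There are four-dimensional normal affine $\bfQ$-schemes $X_1$ and $X_2$ with the following properties.

(i) The singular locus of $X_1$ is not qe. Nevertheless, $X_1$ has two projective desingularizations, and no regular modification dominates both.

(ii) $X_2$ has no desingularization, but $X_2\otimes_\bfQ\bfQ(\sqrt2)$ has one.
\end{theor}

\subsection{Overview}

\subsubsection{Necessity}
Section~\ref{ansec} collects elementary facts on analytic regularity. The main new step is in Section~\ref{necsec}. Suppose that a divisor on a regular scheme is fibered over a base $Z$. We show that a singular point of $Z$ trivializes the normal bundle of the divisor along the corresponding fiber. An exceptional divisor has a non-trivial normal bundle along its general fibers, and this persists after any flat base change. Its center must therefore be regular on a dense open subset, simultaneously in all completions.

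\subsubsection{Sufficiency}
Desingularizations are constructed in Section~\ref{sufsec} from the known ones for qe schemes. Both devices used there are Temkin's: localization at the generic points of the bad locus \cite[Proposition~2.3.4]{Tem08}, and passage to a formal completion \cite{Tem12,Tem18}. Our observation is that they need quasi-excellence only of the locus that is modified. Theorem~\ref{fourth} is proved in Section~\ref{examsec}.

\subsubsection{What remains open}
We prove nothing new about the resolution of qe schemes in positive characteristic. The restriction in the last sentence of Theorem~\ref{mainth} comes only from Theorem~\ref{knownth}, and it would disappear if that theorem were known for all reduced separated excellent schemes. Also, we do not characterize the existence of a single desingularization in dimension four or more. Theorem~\ref{fourth}(ii) shows that no \'etale-local condition can do so.

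\subsubsection{Conventions}
Closed subsets carry the reduced structure unless another one is specified. Quasi-excellence does not depend on this choice. A closed subset $Z\subseteq X$ has codimension at least $c$ if $\dim(\calO_{X,y})\ge c$ for all $y\in Z$. We often use that, for a flat local homomorphism, regularity descends, and that it ascends if the closed fiber is regular.

\section{Analytic regularity}\label{ansec}

\subsection{Proper morphisms}

\begin{lem}\label{properlem}
Let $Y\to X$ be proper and $V\subseteq Y$ open. Then $V$ is analytically regular over $X$ if and only if it is analytically regular over $Y$. In particular, if $Y$ is regular then it is analytically regular over $X$.
\end{lem}
\begin{proof}
Fix $x\in X$. The scheme $Y'=Y\times_X\wh X_x$ is excellent and its closed fiber is $Y_x$. For $y\in Y_x$ we have $\wh\calO_{Y,y}=\wh\calO_{Y',y}$, so the morphisms $\wh Y_y\to Y'$ are regular. They are jointly surjective because, by properness, every point of $Y'$ specializes to the closed fiber. Hence the preimage of $V$ in $Y'$ is regular if and only if its preimages in all $\wh Y_y$ with $y\in Y_x$ are regular. Now let $x$ vary.
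\end{proof}

\begin{lem}\label{reglem}
If $f\colon Y\to X$ is a desingularization, then the normalization of $X$ is finite, and $X_\reg$ is open and analytically regular.
\end{lem}
\begin{proof}
The normalization is the relative spectrum of the coherent algebra $f_*\calO_Y$. Let $x\in X_\reg$. Locally, $Y$ is a closed subscheme of some $\bfA^n_X$. At the points over $x$ both schemes are regular, so the immersion is regular there. This is an open condition and $f$ is proper. Hence $f$ is a local complete intersection morphism over a neighborhood $U$ of $x$.

Take any $x'\in X$ and base change $f$ to $U'=U\times_X\wh X_{x'}$. We obtain a surjective local complete intersection morphism whose source is regular by Lemma~\ref{properlem}. A local ring whose quotient by a regular sequence is regular is itself regular. So $\bfA^n_{U'}$ is regular along the source, and $U'$ is regular by flat descent. Thus $U$ is analytically regular, and in particular $U\subseteq X_\reg$.
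\end{proof}

\subsection{A test for quasi-excellence}
Let $y\in X$. We call a finite extension $K/k(y)$ {\em good} if there is an integral, analytically regular $X$-scheme $V$ of finite type whose generic point lies over $y$ and has residue field $K$.

\begin{lem}\label{goodlem}
(i) Subextensions and finite separable extensions of a good extension are good.

(ii) Let $Z\subseteq X$ be closed. If all finite extensions of $k(y)$ are good for all $y\in Z$, then $Z$ is quasi-excellent.
\end{lem}
\begin{proof}
(i) Let $K_0\subseteq K$ be finite extensions of $k(y)$ with models $V_0$ and $V$. After shrinking both models we have a flat surjective morphism $V\to V_0$. It can be taken \'etale if $K/K_0$ is separable. Both claims follow.

(ii) Let $V$ witness that $K/k(y)$ is good, and let $x$ be a specialization of $y$. The scheme $\Spec(K)\times_X\wh X_x$ is a localization of $V\times_X\wh X_x$, so it is regular. Therefore the formal fibers of $Z$ are geometrically regular. In addition $V$ is regular, so every integral model of $K$ of finite type has a non-empty regular open subscheme. By \cite[Tag 07PC]{stacks}, $Z$ is J-2.
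\end{proof}

By Lemma~\ref{properlem}, the extension $K$ is good whenever it has a regular model that is proper over $X$. In particular, all finite extensions of the residue field of a closed point are good. The same holds for all points of a one-dimensional Nagata closed subscheme, as one sees by normalizing.

\section{Centers of exceptional divisors}\label{necsec}

\subsection{Singular points of the base}
We use the cotangent complex, with its flat base change and transitivity triangle \cite{Ill}, and the following two facts, see \cite{And} or \cite[\S8]{Iye}.
\begin{itemize}
\item If $J\subset R$ is generated by a regular sequence, then $L_{(R/J)/R}$ is the free module $J/J^2$ placed in homological degree one.
\item A noetherian local ring $R$ with residue field $k$ is regular if and only if $H_2(L_{k/R})=0$.
\end{itemize}

\begin{prop}\label{keyprop}
Let $Y$ be a regular scheme, $E\subset Y$ an effective Cartier divisor, and $g\colon E\to Z$ a flat morphism of finite type. Let $x\in Z$ be a point whose fiber $F=E_x$ is a local complete intersection. If $Z$ is not regular at $x$, then the line bundle $\calL=\calO_Y(-E)|_F$ is trivial.
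\end{prop}
\begin{proof}
Set $k=k(x)$ and $H_i=H_i(L_{k/\calO_{Z,x}})$. By assumption $H_2\ne0$. Since $g$ is flat and complexes of vector spaces split,
$$L_{F/E}\simeq L_{k/\calO_{Z,x}}\otimes_k\calO_F\simeq\bigoplus_i(H_i\otimes_k\calO_F)[i].$$
The pullback of $L_{E/Y}$ to $F$ is $\calL[1]$. So the triangle of $F\to E\to Y$ reads
$$\calL[1]\to L_{F/Y}\to L_{F/E}\to\calL[2].$$
Restricting the last arrow to the summand with $i=2$, we get a homomorphism of sheaves $\partial\colon H_2\otimes_k\calO_F\to\calL$. For each $z\in F$ the triangle gives an exact sequence
$$H_2\bigl(L_{F/Y}\otimes^Lk(z)\bigr)\to H_2\otimes_kk(z)\xrightarrow{\ \partial(z)\ }\calL\otimes k(z).$$

The map $\calO_{Y,z}\to\calO_{F,z}$ is a surjection from a regular local ring onto a complete intersection, so its kernel is generated by a regular sequence. Hence the first term vanishes and $\partial(z)$ is injective. Thus, for any non-zero $h\in H_2$, the section $\partial(h\otimes1)$ of $\calL$ vanishes nowhere.
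\end{proof}

\subsection{Generic analytic regularity}

\begin{theor}\label{centerth}
Let $f\colon Y\to X$ be a desingularization, and let $y\in X$ be a point such that $\calO_{X,y}$ is normal of dimension at least two. Assume that the generic point of a prime divisor $E\subset Y$ maps to $y$. Then $Z=\overline{\{y\}}$ has a non-empty open subscheme that is analytically regular over $X$. In particular, $k(y)$ is good.
\end{theor}
\begin{proof}
Let $g\colon E\to Z$ be the induced proper surjection. Choose a non-zero $a\in m_y$ and an open neighborhood $U$ of $y$ on which it is defined. Over $U$ write
$$\operatorname{div}(f^*a)=eE+H,$$
where $e\ge1$ and $H$ is an effective divisor not containing $E$.

Step 1. {\em The divisor $H$ meets the generic fiber $E_y$.} Let $W$ be the zero set of $a$ in $Y\times_X\Spec(\calO_{X,y})$. It contains the closed fiber, which is connected by Zariski's main theorem. Each irreducible component of $W$ meets that fiber by properness, so $W$ is connected. Since $\dim(\calO_{X,y})\ge2$, the function $a$ also vanishes at a non-closed point of $\Spec(\calO_{X,y})$. Hence $W\ne E_y$, and the claim follows.

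Step 2. {\em Choice of the open subscheme.} Set $Z^\circ=Z\cap U$ and $E^\circ=g^{-1}(Z^\circ)$. Then $D=H\cap E^\circ$ is an effective Cartier divisor on $E^\circ$, and
$$\calO_{E^\circ}(D)\simeq\calO_Y(-eE)|_{E^\circ}.$$
By Step 1 and properness, $D\to Z^\circ$ is surjective. The local rings of $E_y$ are hypersurfaces in regular local rings, so $E_y$ is a local complete intersection. We use generic flatness, openness of the syntomic locus and properness of $g$ to shrink $U$ so that $D\to Z^\circ$ is flat and $E^\circ\to Z^\circ$ is flat with local complete intersection fibers.

Step 3. {\em For any field $k$ and any morphism $\Spec(k)\to Z^\circ$, the pullback of $\calO_Y(-E)$ to $F=E^\circ\times_{Z^\circ}\Spec(k)$ is non-trivial.} Since $D\to Z^\circ$ is flat and surjective, $D$ pulls back to a non-empty effective Cartier divisor $D_F$ on $F$. If $\calO_F(D_F)$ were trivial, then $D_F$ would be defined by a non-zero-divisor of the artinian ring $\Gamma(F,\calO_F)$. Such an element is a unit, which is absurd. So the $e$-th power of our line bundle is non-trivial.

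Step 4. {\em Conclusion.} Fix $x\in X$ and denote the base changes of $f^{-1}(U)$, $E^\circ$ and $Z^\circ$ to $\wh X_x$ by $Y'$, $E'$ and $Z'$. The scheme $Y'$ is regular by Lemma~\ref{properlem}, and $E'$ is an effective Cartier divisor on it by flatness. The morphism $E'\to Z'$ is flat with local complete intersection fibers. By Step 3, $\calO_{Y'}(-E')$ is non-trivial on every fiber. Proposition~\ref{keyprop} shows that $Z'$ is regular.
\end{proof}

\subsection{Necessity in Theorem~\ref{mainth}}\label{necmainsec}
Assume (a) and choose a regular $T$-modification $Y\to X$. The condition on $X_\reg$ holds by Lemma~\ref{reglem}. Let $y\in T$ satisfy $\dim(\calO_{X,y})\ge2$, and let $K/k(y)$ be finite. By Lemma~\ref{goodlem}(ii), it remains to prove that $K$ is good.

There is a closed point $z$ of the fiber $Y_y$ with $c=\dim(\calO_{Y,z})\ge2$. Indeed, if $Y_y$ is finite then $Y\to X$ is an isomorphism over $y$. Otherwise take a closed point on a positive-dimensional component of $Y_y$.

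Blow up the closure of $z$ in $Y$. The result is a $T$-modification of $X$, and its fiber over $z$ is $\bfP^{c-1}_{k(z)}$. At the closed points of this fiber the blown up scheme is regular of dimension $c$, and every simple finite extension of $k(z)$ occurs as the residue field of such a point. Repeating the operation, we find a $T$-modification $X'$ and a point $z'$ over $y$ such that $\calO_{X',z'}$ is regular of dimension $c$ and $k(z')$ is a finite extension of $K$.

Blow up the closure of $z'$ to obtain $X''$, and use (a) to choose a desingularization $Y''\to X''$. The local ring of $X''$ at the generic point of the fiber over $z'$ is a discrete valuation ring, so $Y''\to X''$ is an isomorphism there. Hence $Y''$ has a prime divisor whose generic point lies over $z'$. By Theorem~\ref{centerth}, the closure $Z'$ of $z'$ has a non-empty open subscheme that is analytically regular over $X'$. Applying Lemma~\ref{properlem} to $Z'\to X'$ and to $Z'\to X$, we see that it is analytically regular over $X$. So $k(z')$ is good, and $K$ is good by Lemma~\ref{goodlem}(i).\qed

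\section{Construction of desingularizations}\label{sufsec}

\subsection{The excellent case}
We use two facts of Raynaud and Gruson for a dense open $U\subseteq S$. First, a composition of blow ups with centers over $S\setminus U$ is again such a blow up \cite[Tag 080B]{stacks}. Second, a proper birational morphism that is an isomorphism over $U$ is dominated by such a blow up \cite[Tag 081T]{stacks}.

\begin{theor}[Temkin, Cossart--Piltant]\label{knownth}
Let $S$ be a reduced separated excellent scheme which is a $\bfQ$-scheme or has dimension at most three. Then some blow up of $S$ with center supported in $S_\sing$ is regular.
\end{theor}
\begin{proof}
Over $\bfQ$ this follows from \cite[Theorem~1.2.1]{Tem12}. In dimension at most three, \cite[Theorem~1.1]{CP19} gives a proper birational $S'\to S$ with regular source which is an isomorphism over $S_\reg$. Dominate it by $S_1=\Bl_\calI(S)$ with $V(\calI)\subseteq S_\sing$.

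Principalization on regular excellent schemes of dimension at most three (\cite[Proposition~4.4]{CP08}, see also \cite{CPS}) gives a regular blow up $S''=\Bl_\calJ(S')$, with center over $V(\calI)$, on which $\calI$ becomes invertible. Then $S''\to S'$ factors through $S_1$, so $S''$ is the blow up of $S_1$ along $\calJ\calO_{S_1}$. The composition $S''\to S_1\to S$ is as required.
\end{proof}

\subsection{Schemes with a quasi-excellent singular locus}
By a {\em controlled pair} $(X,Z)$ we mean an integral scheme $X$ with a qe closed subset $Z\ne X$ such that $X\setminus Z$ is analytically regular.

\begin{lem}\label{pairlem}
Let $(X,Z)$ be a controlled pair. Then $X_\reg$ is open, and for every $Z$-modification $f\colon X'\to X$ the pair $(X',f^{-1}(Z))$ is controlled.
\end{lem}
\begin{proof}
The set $X_\reg$ is stable under generization. So it suffices to show that for $z\in X_\reg$ it contains a non-empty open subset of $W=\overline{\{z\}}$. This is clear if $z\notin Z$. If $z\in Z$, then near $z$ the scheme $W$ is regular, because $Z$ is qe. It is also cut out by a regular sequence near $z$, because $X$ is regular at $z$. Hence $X$ is regular along a neighborhood of $z$ in $W$.

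For the second claim, $f^{-1}(Z)$ is qe since it is of finite type over $Z$. Its complement is analytically regular over $X'$ by Lemma~\ref{properlem}.
\end{proof}

\begin{theor}\label{pairth}
Let $(X,Z)$ be a controlled pair, where $X$ is a $\bfQ$-scheme or $\dim(X)\le3$. Then some blow up of $X$ with center supported in $X_\sing$ is regular.
\end{theor}
\begin{proof}
For a blow up $f\colon X'\to X$ with center in $X_\sing$, the set $\Sigma=f(X'_\sing)$ is contained in $X_\sing\subseteq Z$. It is closed by Lemma~\ref{pairlem}. Choose $f$ with minimal $\Sigma$, and suppose that $\Sigma$ has a generic point $y$. Set $S=X'\times_X\wh X_y$.

We claim that $S$ is regular outside its closed fiber. Let $s\in S$ lie outside that fiber. Its image $x\in X$ is a proper generization of $y$, so $x\notin\Sigma$. If $x\notin Z$, the claim follows from analytic regularity of $X\setminus Z$. If $x\in Z$, the fiber of $\wh X_y\to X$ over $x$ is a formal fiber of $Z$, hence geometrically regular. So the flat morphism $S\to X'$ has a regular fiber through $s$. Since $X'$ is regular at the image of $s$, the claim follows in this case too.

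The scheme $S$ is reduced because it is flat over the integral scheme $X'$ and has regular generic fiber. It is a blow up of $\wh X_y$, so it is separated, excellent and of dimension at most $\dim(\calO_{X,y})$. By Theorem~\ref{knownth}, $\Bl_W(S)$ is regular for a closed subscheme $W$ supported in the closed fiber.

For large $N$, this $W$ is a closed subscheme of $X'\times_X\Spec(\calO_{X,y}/m_y^N)$. Let $\overline W$ be its schematic image in $X'$. Then $\overline W$ lies over $\overline{\{y\}}\subseteq\Sigma$, and its pullback to $S$ is $W$. Blow ups commute with flat base change, so $X''=\Bl_{\overline W}(X')$ is regular over $y$. It agrees with $X'$ outside $\Sigma$, and $X''\to X$ is a blow up with center in $X_\sing$. This contradicts the minimality of $\Sigma$.
\end{proof}

\subsection{The functor $\calF$}
We now prove Theorem~\ref{functh}. Apart from its qe case \cite[\S1.1]{Tem18}, we use two results.
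\begin{itemize}
\item (Gabber, see \cite{KS}.) If $A$ is noetherian and $A/I$ is qe, then the $I$-adic completion of $A$ is qe.
\item (Andr\'e \cite{And2}.) A formally smooth local homomorphism of noetherian local rings with qe source is regular.
\end{itemize}
Semi-regularity at a point descends along flat local homomorphisms, and it ascends if the closed fiber is regular. In particular, it depends only on the completed local ring and the boundary on it.

\subsubsection{The bad locus}
Let $(X,B)$ be admissible with respect to $Z$. Its bad locus $T$ lies in $Z$ by flat descent. Let $U=\Spec(A)$ be open in $X$, let $I$ be the ideal of $Z\cap U$, and let $\wh U$ be the spectrum of the $I$-adic completion of $A$. By Gabber's theorem, $\wh U$ is qe.

At the points $z\in V(I)$ the schemes $U$ and $\wh U$ have the same completed local rings. The regular morphisms $\wh X_z\to\wh U$ are jointly surjective, since $V(I)$ contains all closed points of $\wh U$. Hence the bad locus of $\wh U$ is $T\cap U$. The bad locus of a qe $B$-scheme is closed, so $T$ is closed. It also follows that each $\wh X_z$ is semi-regular outside the preimage of $T$. For $x\notin Z$ the whole of $\wh X_x$ is semi-regular. So we may take $Z=T$, and we do so from now on.

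\subsubsection{The affine case}
The morphism $\wh U\to U$ is flat and is an isomorphism modulo every power of $I$. Therefore base change is a bijection between the blow up sequences of $U$ and of $\wh U$ with centers over $T$. It identifies the centers, as well as the completed local rings at the points over $T$, and it respects complete transforms. Let $\calF(U,B)$ be the sequence corresponding to Temkin's sequence for $\wh U$. It satisfies (i) and (ii).

Let $U'\to U$ be a strict regular morphism of affine admissible $B$-schemes. The bad locus of $U'$ is the preimage of that of $U$, so we get a morphism $\wh U'\to\wh U$. At a closed point of $\wh U'$ it induces the same map of completed local rings as $U'\to U$, so it is formally smooth there. By Andr\'e's theorem it is regular. Thus (iii) for affine schemes follows from the qe case.

\subsubsection{Gluing}
Let $U$ be the disjoint union of a finite affine open covering of $X$, and let $U''$ be the disjoint union of such a covering of $U\times_XU$. Both projections $U''\to U$ are regular and surjective. So both pull $\calF(U,B)$ back to $\calF(U'',B)$, with no empty blow ups to omit. Hence $\calF(U,B)$ descends to a sequence $\calF(X,B)$.

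Properties (i) and (ii) are local, since the centers are regular. Given a strict regular morphism $X'\to X$, choose a covering $U'\to X'$ that maps to $U$. The affine case then gives (iii), and also the independence of the covering.\qed

\subsection{Proof of the main results}

\subsubsection{Theorem~\ref{mainth}}
In view of \S\ref{necmainsec}, we only have to deduce (a) from (b). Let $X'\to X$ be a $T$-modification. Since $X$ is normal, it is an isomorphism outside a closed subset $Z_0\subseteq T$ of codimension at least two. By (b), the pair $(X,Z_0\cup X_\sing)$ is controlled. Apply Lemma~\ref{pairlem} and then Theorem~\ref{pairth} to $X'$.\qed

\subsubsection{Theorem~\ref{threeth}}\label{threesec}
Sufficiency and the last assertion follow from Theorem~\ref{pairth}. Conversely, let $f\colon Y\to X$ be a desingularization. By Lemma~\ref{reglem}, only the quasi-excellence of $X_\sing$ remains to be proved. This locus has dimension at most one, which settles the Nagata case.

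Over $\bfQ$ we prove a little more: {\em the closed set $Z$ of points over which $f$ is not an isomorphism is qe}. Let $y\in Z$ be a non-closed point. Then $\dim(\calO_{X,y})=2$, and $Y_y$ has positive dimension by Zariski's main theorem. The scheme $Y\times_X\Spec(\calO_{X,y})$ has dimension at most two. So the generic point of a positive-dimensional component of $Y_y$ has codimension one in $Y$. By Theorem~\ref{centerth}, $k(y)$ is good. Its finite extensions are separable, so Lemma~\ref{goodlem} shows that $Z$ is qe.\qed

\subsubsection{Theorem~\ref{embth}}
(i) Every modification is dominated by a blow up. So this is Theorem~\ref{mainth} with $T=X$.

(ii) Assume that the snc modifications exist, and let $y$ be a non-generic point. Choose such a modification $Y\to X$ for $\overline{\{y\}}$. Some component $E$ of the snc divisor dominates $\overline{\{y\}}$. If $y$ has codimension at least two, then $k(y)$ is good by Theorem~\ref{centerth}. If $y$ has codimension one, then $E$ is a regular proper model of $k(y)$, so $k(y)$ is good again. Now apply Lemma~\ref{goodlem}.

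Conversely, let $Z$ be a nowhere dense qe closed subset, and let $X'=\Bl_Z(X)$ have exceptional divisor $E$. By Lemma~\ref{pairlem}, the $B$-scheme $(X',\{E\})$ is admissible. Theorem~\ref{functh} gives a regular modification on which the preimage of $Z$ is a divisor supported in an snc boundary.

(iii) Let $Z$ be the locus where $\calI$ is not invertible. If $Z$ is qe, apply Lemma~\ref{pairlem} and Theorem~\ref{pairth} to $\Bl_\calI(X)$. Conversely, a regular modification that makes $\calI$ invertible is not an isomorphism over any point of $Z$. So $Z$ is qe by \S\ref{threesec}.\qed

\subsubsection{Theorem~\ref{altth}}
We show that every finite extension $K/k(y)$, $y\in X$, is good. The normalization of $X$ is finite. By Lemmas~\ref{properlem} and \ref{goodlem}(i), we may therefore assume that $X$ is normal. If $y$ has codimension at least two, the claim was proved in \S\ref{necmainsec}. If $y$ is the generic point, then $K$ is the function field of a regular alteration. So assume that $\calO_{X,y}$ is a discrete valuation ring.

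By lifting minimal polynomials we find a finite extension $L/k(X)$ and a discrete valuation ring $R$ of $L$ that dominates $\calO_{X,y}$ and has residue field $K$. The ring $R$ is a localization of the integral closure of $\calO_{X,y}$ in $L$. Hence it is a local ring of every normal alteration with function field $L$. Taking a regular alteration, we obtain an integral, analytically regular affine $X$-scheme $V$ with $R=\calO_{V,z}$. We may assume that the closure of $z$ is defined by a function $t$.

Let $V'=\Spec(\calO_V[s]/(s^2-t))$. Its local ring at the unique point over $z$ is a discrete valuation ring. By the same argument, this is a local ring of a regular alteration with function field $L(\sqrt t)$. So, after shrinking $V$ around $z$, the scheme $V'$ is analytically regular too.

Let $w$ be a point of $V\times_X\wh X_x$ at which $t$ vanishes. If $t\in m_w^2$, then $V'\times_X\wh X_x$ is singular over $w$, which is impossible. Hence the subscheme $t=0$ of $V$ is analytically regular, and $K$ is good.\qed

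\section{Examples}\label{examsec}

\subsection{Nagata's ring}
Nagata constructed a two-dimensional regular local $\bfQ$-algebra $A$ with completion $\bfQ[[x,y]]$ and a prime element $f\in A$ that becomes a square in the completion, see \cite[Appendix, Example~7]{Nag} or \cite[Chapter~4]{HRW}. Set $C=\Spec(A/f)$. The completion of $A/f$ is generically non-reduced. So no non-empty open subscheme of $C$ is analytically regular, and $C$ is not qe.

For example, by Theorem~\ref{embth}(iii) the ideal $(f,s)$ on the regular threefold $\Spec(A[s])$ does not become invertible on any regular modification.

\subsection{Proof of Theorem~\ref{fourth}}
For $a\in\{1,2\}$ let
$$X_a=\Spec\bigl(A[u,v,w]/(uv-w^2+af^2)\bigr).$$
This is an integral four-dimensional hypersurface. It is smooth over $A$ wherever one of $u,v,w$ is invertible, and it is singular along the remaining locus $V(u,v,w,f)=C$. In particular, it is normal. Let $\eta$ be the generic point of $C$. By Theorem~\ref{centerth},
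\begin{equation}\label{nodiv}
\text{no desingularization of $X_a$ has a prime divisor dominating $C$.}
\end{equation}

\subsubsection{The scheme $X_1$}
Let $Y^\pm$ be the blow up along $(u,w\pm f)$. One chart of $Y^-$ is given by $w-f=us$ and $v=s(w+f)$, and it is the affine plane over $A$ with coordinates $u,s$. The other is given by $u=(w-f)s'$ and $w+f=s'v$, and it is the affine plane with coordinates $s',v$. So $Y^-$ is regular, and by symmetry so is $Y^+$.

On the other hand,
$$(u,w-f)(u,w+f)=u\cdot(u,v,w,f).$$
Hence the ideal of $C$ becomes invertible on any modification dominating both $Y^+$ and $Y^-$. By \eqref{nodiv}, such a modification is not regular.

\subsubsection{The scheme $X_2$}
The same charts show that $X_2\otimes\bfQ(\sqrt2)$ is desingularized by blowing up $(u,w-\sqrt2f)$. Suppose that $Y\to X_2$ is a desingularization, and localize at $\eta$.

The ring $R=\calO_{X_2,\eta}$ is essentially of finite type over the discrete valuation ring $A_{(f)}$ of characteristic zero. So it is excellent, and it is Gorenstein. It is also factorial by Nagata's criterion. Indeed, $\sqrt2\notin\operatorname{Frac}(A)$, so $u$ is a prime element, and $R[u^{-1}]$ is a localization of $A_{(f)}[u^{\pm1},w]$. Consequently, the exceptional locus of $Y_R\to\Spec(R)$ has pure codimension one \cite[$\rm IV_4$, 21.12.12]{ega}.

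We compare discrepancies, see \cite[\S2.1]{Kol}. The exceptional divisor $E$ of the blow up of the closed point of $\Spec(R)$ is a smooth quadric surface. So this blow up is regular, and $a(E,R)=1$ by adjunction. It follows that every exceptional divisor over $R$ has discrepancy at least one.

Let $z$ be the center of $E$ on $Y_R$. It lies in the exceptional locus because $R$ is singular, so $\operatorname{ord}_E(K_{Y_R/R})\ge1$. By \eqref{nodiv} it has codimension at least two, so $a(E,Y_R)\ge1$. Therefore
$$1=a(E,R)=a(E,Y_R)+\operatorname{ord}_E(K_{Y_R/R})\ge2,$$
a contradiction.\qed

\end{document}
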